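\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title[Semi-Poisson statistics for a quantised interval exchange map]
{Semi-Poisson statistics for a quantised interval exchange map with random phases}
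\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 81Q50, 60G55, 60G57}
\keywords{Intermediate statistics, semi-Poisson process, quantum maps,
Ruijsenaars--Schneider model, Pfaffians, Gaussian multiplicative chaos}

\begin{document}

\begin{abstract}
We study the eigenvalues of the intermediate quantum map, a unitary matrix
with independent uniform phases that arises from quantising an interval
exchange. Bogomolny and Schmit conjectured that if the parameter of the map has
denominator $q$, then the $q$th power of the matrix has Poisson statistics. We
prove this for $q=2$, and we show that the matrix itself has semi-Poisson
statistics: its consecutive spacings converge to independent variables with
density $4se^{-2s}$. The map is a Ruijsenaars--Schneider Lax matrix with
equally spaced positions, and the semi-Poisson law was previously established
for Lax matrices with random positions. We prove that the limit is the same for
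all positions satisfying three equidistribution conditions.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the intermediate level statistics observed in
pseudo-integrable quantum systems. Their levels repel, as in random matrix
theory, but large spacings have an exponential tail, as for independent points.
We take the simplest matrix model with a dynamical origin for which such
statistics have been predicted, and determine its local eigenvalue law.

\subsection{The intermediate map}
Let $\T$ and $\D$ be the unit circle and the open unit disc. Given a random
$N$-point subset of $\T$, choose one of its points uniformly, and let
$s_1,s_2,\dots$ be the successive anticlockwise gaps from that point,
multiplied by $N/2\pi$. A sequence of such sets has \emph{Poisson statistics}
if, for each fixed $r$, the vector $(s_1,\dots,s_r)$ converges in law to $r$
independent variables with density $e^{-s}$. It has \emph{semi-Poisson
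statistics} if the same holds with density $4se^{-2s}$. Bogomolny, Gerland and
Schmit \cite{BGeS} proposed the latter as a model for pseudo-integrable
billiards.

Giraud, Marklof and O'Keefe \cite{GMO} quantised a map of the torus which
reduces to an interval exchange when its parameter is a rational number $p/q$.
Bogomolny and Schmit \cite{BS} randomised its phases and obtained the unitary
matrix
\begin{equation}\label{eq:map}
U_{kl}=\frac{e^{i\Phi_k}}{N}\sum_{r=0}^{N-1}
\exp\Bigl(2\pi i r\Bigl(\frac{k-l}{N}+\frac pq\Bigr)\Bigr),
\qquad 1\le k,l\le N.
\end{equation}
Here and throughout, $\Phi_1,\dots,\Phi_N$ are independent and uniform on
$[0,2\pi)$. This is their non-symmetric ensemble. The $q$th iterate of the
classical map is integrable, which led them to the following conjecture.

\begin{conjecture}[\cite{BS}; {\cite[Section 5]{BDS}}]\label{conj}
Let $(p,q)=1$. As $N\to\infty$ with $q\nmid N$, the spectrum of $U^q$ has
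Poisson statistics.
\end{conjecture}

Assuming Conjecture~\ref{conj}, Bogomolny and Schmit \cite{BS} and Bogomolny,
Dubertrand and Schmit \cite{BDS} computed the statistics of $U$ from an
interlacing property of its eigenvalues. For $q=2$ the outcome is the
semi-Poisson law, in agreement with their numerical results.

\subsection{Random Lax matrices}
A \emph{node set} is a set $W=\{w_k=e^{i\theta_k}\}$ with
$0<\theta_1<\dots<\theta_M\le2\pi$. We write
\[
\Omega(u)=\prod_k(1-\bar w_ku),\qquad
\Delta_k=\prod_{l\ne k}|w_k-w_l|,\qquad
\Delta(W)=\prod_{k<l}|w_k-w_l|,
\]
and use $\Delta(\cdot)$ in the same way for other finite families. Suppose that
$M=N=2n+1$, and put $z_k=(-1)^ke^{i\theta_k/2}$. Let $\upsilon$ be a square
root of $\prod_k\bar w_k$. From $1-e^{i\theta}=-2ie^{i\theta/2}\sin(\theta/2)$
we get
\begin{equation}\label{eq:sign}
\prod_{l\ne k}(1-\bar w_lw_k)=\pm\,\upsilon z_k^N\Delta_k,
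\end{equation}
with a sign independent of $k$.

We identify a Laurent polynomial $f(z)=\sum_{|j|\le n}f_jz^j$ with the vector
$(\Delta_k^{-1/2}f(z_k))_k\in\mathbb C^N$. Let $C_W$ be the matrix of
$f(z)\mapsto f(-z)$, and set
\[
B_W=\diag(e^{i\Phi_k})\,C_W.
\]
On $\T$ we have
\begin{equation}\label{eq:odd}
z^{N-2}\bigl(|f(z)|^2-|f(-z)|^2\bigr)=P(z^2)
\end{equation}
for a polynomial $P$ of degree at most $N-2$. The residues of $P/\Omega$ sum to
zero, and by \eqref{eq:sign} this says that $C_W$ is unitary. If
$\theta_k=2\pi k/N$, then the $z_k$ are the $N$th roots of unity and
$\Delta_k=N$. In that case $B_W$ has the law of \eqref{eq:map} with $p/q=1/2$,
after a permutation of the coordinates.

The matrix $B_W$ is a Lax matrix of the compactified Ruijsenaars--Schneider
system \cite{Rui}, with positions $z_k$ and momenta $\Phi_k$. Bogomolny, Giraud
and Schmit \cite{BGiS} used Ruijsenaars' action-angle map to find the exact
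eigenvalue law of such matrices when the positions are also uniformly random.
They observed numerically that equally spaced positions give the same local
statistics, and noted that they had no rigorous proof. The same passage from
random to equally spaced positions is one step in Bogomolny's heuristic
derivation of the semi-Poisson law for barrier billiards \cite{Bog}. Equally
spaced positions are atypical among random ones, so the exact law does not
apply to them, and a comparison theorem is needed.

\subsection{Random analytic functions}
We make this comparison by encoding the spectrum, seen from one eigenvalue, in
an analytic function and a measure. For a node set of any size $M\ge2$, write
$M=2n+1-m$ with $m\in\{0,1\}$. For $\alpha\in\D^n$ put
\[
H(u)=\prod_j(u-\alpha_j),\qquad H^*(u)=\prod_j(1-\bar\alpha_ju),\qquad
V(\alpha)=\Delta(\alpha)^2\prod_{i,j}(1-\alpha_i\bar\alpha_j),
\]
and define
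\begin{equation}\label{eq:Q}
d\Q_W=\frac{\Delta(W)\,V(\alpha)\,d^2\alpha_1\cdots d^2\alpha_n}
{n!\,\pi^{2n}\,|H(0)|^m\prod_k|H(w_k)|^2},
\qquad
g(u)=\upsilon\,\frac{H(u)H^*(u)}{|H(0)|\,\Omega(u)}.
\end{equation}
The sign of the square root $\upsilon$ is taken to be uniform and independent
of $\alpha$. We will see that $\Q_W$ is a probability measure, and we write
$\Q_W[\,\cdot\,]$ for its expectation. For $M=N=2n+1$, set
\[
R_k=\frac{|H(w_k)|^2}{|H(0)|\Delta_k},\qquad
\mu=\frac1N\sum_kR_k\delta_{w_k},\qquad d\PP_W=\mu(\T)\,d\Q_W.
\]
Partial fractions and \eqref{eq:sign} give
\begin{equation}\label{eq:partial}
g(u)=\pm\sum_k\frac{R_kz_k}{w_k-u}.
\end{equation}
Weighting by $R_k$ deletes a node. More precisely, as measures in $\alpha$,
\begin{equation}\label{eq:hole}
R_k\,d\Q_W=d\Q_{W\setminus\{w_k\}},\qquad\text{and}\qquad
|g_W(u)|=\frac{|g_{W\setminus\{w_k\}}(u)|}{|1-\bar w_ku|}.
\end{equation}
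In particular, $\PP_W$ is also a probability measure.

To describe the limit, take independent standard complex Gaussians
$\xi_r,\xi_r'$ and put
\[
b(u)=\sum_{r\ge0}\xi_ru^r,\qquad
\varphi(u)=\sum_{r\ge1}\sqrt{2/r}\;\xi'_ru^r.
\]
Almost surely $b$ has infinitely many zeros in $\D$, all simple. Conditioned on
$b(\alpha)=0$, it has the law of $\frac{u-\alpha}{1-\bar\alpha u}\,b(u)$; see
Peres and Vir\'ag \cite{PV}. The field $\Rea\varphi$ has covariance
$-\log|1-u\bar u'|$. With $dw$ denoting normalised arc length, the limit
\[
\mathcal M(dw)=\lim_{\rho\to1}(1-\rho^2)^{1/2}\,|e^{\varphi(\rho w)}|\,dw
\]
exists in probability and is almost surely non-zero. It is a subcritical
Gaussian multiplicative chaos \cite{Kah,Ber,Sha}. For measurable $\Psi\ge0$,
the Girsanov formula for $\mathcal M$, applied once and twice, reads
\begin{align}
\E\int\Psi(w,e^\varphi)\,\mathcal M(dw)
&=\int\E\,\Psi\Bigl(w,\frac{e^{\varphi(u)}}{1-\bar wu}\Bigr)dw,\label{eq:G1}\\
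\E\iint_{w\ne w'}\Psi(w,w',e^\varphi)\,d\mathcal M\,d\mathcal M
&=\iint\E\,\Psi\Bigl(w,w',\frac{e^{\varphi(u)}}{(1-\bar wu)(1-\bar w'u)}\Bigr)
\frac{dw\,dw'}{|w-w'|}.\label{eq:G2}
\end{align}
The limiting pair will be
\[
g_\infty=\frac{b\,e^\varphi}{|b(0)|},\qquad
\mu_\infty=\frac{\mathcal M}{\sqrt\pi\,|b(0)|}.
\]
The $R_k$ turn out to be the intensities of an eigenvector. The appearance of
$\mathcal M$ therefore agrees with the picture of Fyodorov and Giraud
\cite{FG}, who related multifractal eigenvectors to log-correlated fields.

\section{Results}

We begin with the class of node sets to be compared. Let
$\mathcal N(\theta)=\#\{k:\theta_k\le\theta\}$ and
\[
\delta(W)=\sup_{0\le y\le2\pi}\Bigl|\int_0^y(-1)^{\mathcal N(\theta)}d\theta\Bigr|.
\]
This quantity measures the imbalance between the odd and even gaps of $W$.
Deleting a node multiplies it by at most $3$.

\begin{definition}\label{def:reg}
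A node set of odd size $N$ is \emph{regular} if
\[
\delta(W)\le N^{-1/3},\qquad
\sup_\theta\Bigl|\frac{\mathcal N(\theta)}N-\frac\theta{2\pi}\Bigr|\le N^{-1/3},
\qquad\frac1{N^2}\sum_{k\ne l}\frac1{|w_k-w_l|}\le(\log N)^2.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $W$ run through any sequence of regular node sets with $N\to\infty$. Then
the spectrum of $B_W^2$ has Poisson statistics, and the spectrum of $B_W$ has
semi-Poisson statistics.
\end{theorem}

Equally spaced nodes are regular for large $N$. This gives the case $q=2$ of
Conjecture~\ref{conj}, together with the predicted spacing distribution and
correlations.

\begin{theorem}\label{thm:map}
Let $U$ be the matrix \eqref{eq:map} with $p/q=1/2$, and let $N\to\infty$
through odd integers. Then $U^2$ has Poisson statistics and $U$ has
semi-Poisson statistics. Moreover:
\begin{enumerate}
\item[(i)] the empirical distribution of the $N$ normalised spacings of $U$
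converges weakly, in probability, to $4se^{-2s}ds$;
\item[(ii)] the eigenphases of $U$, multiplied by $N/2\pi$, converge to the
stationary renewal process with this gap law, and all their correlation
measures converge vaguely. In particular, the limiting pair correlation is
$1-e^{-4|s|}$.
\end{enumerate}
\end{theorem}

Our argument uses the fact that $z\mapsto-z$ is an involution. It does not
cover $q\ge3$, or the symmetric ensemble of \cite{BS} in which
$\Phi_{N-k}=\Phi_k$.

The proofs rest on four lemmas, all valid at finite $N$.
Lemma~\ref{lem:spec} expresses the spectrum through $(g,\mu)$.
Lemma~\ref{lem:dual} is the known law for random positions \cite{Rui,BGiS}, for
which we include a direct proof. Lemma~\ref{lem:pf} writes averages under
$\Q_W$ as Pfaffians, and Lemma~\ref{lem:cont} shows that these Pfaffians hardly
depend on $W$ when $\delta(W)$ is small.

Write $e_\beta(w)=1/(w-\beta)$, and let $z$ denote the function
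$w_k\mapsto z_k$. On $L^2(\mu)$, let $\Pi$ be the projection onto $1^\perp$ and
let $v\otimes v$ be the operator with kernel $v(w)v(w')$. Imaginary parts are
taken at the level of kernels.

\begin{lemma}\label{lem:spec}
Let $|W|=N=2n+1$. Let $x$ be a uniformly chosen eigenvalue of $B_W$, and let
$xe^{i\vartheta_1},\dots,xe^{i\vartheta_{2n}}$ be the others. Almost surely no
$\vartheta_i$ lies in $\pi\mathbb Z$. Sample $(g,\mu)$ from $\PP_W$, and let
$a_j$ be independent uniformly chosen square roots of the $\alpha_j$. Then the
non-zero spectra of
\[
K=\Pi\Bigl(\Ima\sum_j\frac{a_j}{g'(\alpha_j)}\,e_{\alpha_j}\otimes e_{\alpha_j}\Bigr)\Pi,
\qquad
\widetilde K=\Ima\sum_j\frac{ze_{\alpha_j}\otimes ze_{\alpha_j}}{a_j\,g'(\alpha_j)}
\]
have the same joint law as $\{\frac1{2N}\cot\frac{\vartheta_i}2\}$ and
$\{\frac1{2N}\cot\frac{\vartheta_i-\pi}2\}$.
\end{lemma}

\begin{lemma}\label{lem:dual}
If $W$ consists of $N=2n+1$ independent uniform points, then $\spec B_W$ has
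the law of $\pm\{z_1,\dots,z_N\}$, with an independent uniform sign.
\end{lemma}

For an antisymmetric function $\kappa$ on $(\mathbb R/10\mathbb Z)^2$, put
\[
\Pf_W(\kappa)=\Pf\bigl[\sgn(l-k)+\kappa(\theta_k,\theta_l)\bigr]_{k,l}.
\]
The indices run over $1,\dots,M$. When $M$ is odd we append the further index
$M+1$, with $\theta_{M+1}=8$.

\begin{lemma}\label{lem:pf}
Fix $m\in\{0,1\}$, and let $F=g(0)^{2p}\prod_{i=1}^r|g(u_i)|^{t_i}$, where
$p\in\mathbb Z$, $u_i\in\D$ and $\sum_i|\Rea t_i|\le\frac12$. There is a smooth
antisymmetric $\kappa_F$ such that
\[
\Q_W[F]=\Pf_W(\kappa_F)
\]
for every node set with this value of $m$. One has $\Q_W[1]=1$. If
$F=|g(u)|^t$ with $|t|\le\frac12$, then
$\|\kappa_F-\kappa_1\|_{C^{12}}\le C|t|(1-|u|)^{-C}$ for an absolute constant
$C$.
\end{lemma}

\begin{lemma}\label{lem:cont}
If $\|\kappa\|_{C^{12}}\le A$ and the sizes of $W,W'$ have the same parity,
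then
\[
|\Pf_W(\kappa)|\ll_A1,\qquad
|\Pf_W(\kappa)-\Pf_{W'}(\kappa)|\ll_A\delta(W)+\delta(W').
\]
\end{lemma}

Three propositions supply the passage to the limit. The first identifies the
limit of $g$ and bounds its fluctuations near the circle. Analytic functions
are given the topology of locally uniform convergence in $\D$. Put
\[
X(u)=\log|g(u)|+\tfrac12\log(1-|u|^2),\qquad L=\lfloor(\log N)^{1/3}\rfloor.
\]

\begin{proposition}\label{prop:gauss}
\textup{(i)} If $m$ is fixed and $\delta(W)\to0$, then the law of $g$ under
$\Q_W$ converges to the law of $g_\infty$ weighted by
$(\sqrt\pi\,|b(0)|)^{-m}$.

\textup{(ii)} Suppose that $\delta(W)\le9N^{-1/3}$ and $1-|u|^2=e^{-\nu}$ with
$1\le\nu\le L$. Then, for $0\le t\le\frac9{10}$ and $y\le2L$,
\[
\Q_W(|X(u)|\ge y)\ll e^{-ty+t^2\nu/2}.
\]
\end{proposition}

The second proposition shows that zeros close to $\T$, and pairs of close
nodes, are negligible. On $\T^2\times\D$ define
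$h(w,w',\alpha)=\min(|w-w'|,1-|\alpha|)$ and the random measure
\[
\Xi=\frac1{N^2}\sum_j\sum_{k\ne l}
\frac{R_kR_l}{|g'(\alpha_j)|^2|w_k-\alpha_j|^2|w_l-\alpha_j|^2}\,
\delta_{(w_k,w_l,\alpha_j)}.
\]

\begin{proposition}\label{prop:bdry}
Along any sequence of regular node sets with $N\to\infty$, the mass $\mu(\T)$
is uniformly integrable under $\Q_W$, and for every $\varepsilon>0$,
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\Q_W\bigl(\Xi\{h\le\eta\}>\varepsilon\bigr)=0.
\]
\end{proposition}

\begin{proposition}\label{prop:chaos}
Along any such sequence, $(g,\mu)$ converges in law under $\Q_W$ to
$(g_\infty,\mu_\infty)$.
\end{proposition}

\section{Proof of results}

\subsection{Proof of Lemma~\ref{lem:spec}}
For $a\in\D^{n'}$ put
\[
f_a(z)=\prod_{j=1}^{n'}\frac{(z-a_j)(1+\bar a_jz)}{z}.
\]
On $\T$ we have $f_a(-z)=\overline{f_a(z)}$. Hence, if $n'=n$ and
$\alpha_j=a_j^2$, then $|f_a(z)|=|H(z^2)|$ there.

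\subsubsection*{The eigenvectors}
An eigenvector $f$ with eigenvalue $x$ satisfies $e^{i\Phi_k}f(-z_k)=xf(z_k)$
for all $k$. The polynomial in \eqref{eq:odd} then has $N$ zeros, so it
vanishes. Thus $\rho(z)=f(z)/f(-z)$ is unimodular on $\T$. It also satisfies
$\rho(-z)=1/\rho(z)$ and $\rho(0)=\pm1$. Its zeros therefore come in pairs
$a_j,-1/\bar a_j$ with $0<|a_j|<1$, and $\rho=\pm f_a(z)/f_a(-z)$ in lowest
terms for some $n'\le n$.

The quotient $f/f_a$ is an even or odd Laurent polynomial of degree at most
$n-n'$, so it vanishes at no more than $n-n'$ of the $z_k$. The other phases
$\Phi_k$ are determined by $(\pm x,a)$. It follows that $\Phi$ lies in a set of
dimension at most $1+2n'+(n-n')$, which is less than $N$ unless $n'=n$. So
almost surely every eigenvector is a multiple of some $f_a$ with $a\in\D^n$,
and
\begin{equation}\label{eq:param}
e^{i\Phi_k}=x\,f_a(z_k)/f_a(-z_k).
\end{equation}
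Discarding another null set, we may assume that the $\alpha_j=a_j^2$ are
distinct. No $f_a$ vanishes at $z_1$, so the eigenvalues are simple.

\subsubsection*{The law of $a$}
By the area formula, the pair $(x,a)$ belonging to a uniformly chosen
eigenvalue has density proportional to the Jacobian of \eqref{eq:param}. Up to
constants, the columns of the Jacobian matrix in the variables
$\arg x,a_j,\bar a_j$ are
\[
(1)_k,\qquad\Bigl(\frac{z_k}{w_k-\alpha_j}\Bigr)_k,\qquad
\Bigl(\frac{z_k}{1-\bar\alpha_jw_k}\Bigr)_k.
\]
The rational function \eqref{eq:partial} vanishes at $\alpha_j$ and
$1/\bar\alpha_j$, so the row vector $(R_k)$ annihilates the last $2n$ columns.
The cofactors of the first column are therefore proportional to $(R_k)$, and
have a common argument. By Cauchy's determinant, the $k$th cofactor has modulus
$\Delta(W\setminus\{w_k\})V(\alpha)\prod_{l\ne k}|H(w_l)|^{-2}$. Sum over $k$
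and use $d^2a_j=d^2\alpha_j/(4|\alpha_j|)$. We find that $\alpha$ has law
proportional to $\sum_kR_k\,d\Q_W$, and that the square roots $a_j$ are uniform
and independent given $\alpha$.

\subsubsection*{The other eigenvalues}
Multiplication by $f_a$ is a multiple of a unitary map from $L^2(\mu)$ to
$\mathbb C^N$. Let $S$ be the operator on $L^2(\mu)$ corresponding to
$\bar xB_W$. As $\zeta$ runs over the $2n$ zeros of $f_a$, the functions $1$
and $\psi_\zeta=1/(z-\zeta)$ form a basis. By \eqref{eq:param}, $S$ acts on
this basis by $z\mapsto-z$. With $\beta=\zeta^2$, this gives
\[
(1-S)\psi_\zeta=2ze_\beta,\qquad(1+S)\psi_\zeta=2\zeta e_\beta.
\]
The sign in \eqref{eq:partial} can be absorbed by $a\mapsto-a$, so we take it
to be $+$. The numbers $\beta$ are the zeros of $g$, and they are simple.
Consequently
\begin{equation}\label{eq:biorth}
\int ze_\beta\,d\mu=0,\qquad
\int ze_\beta e_{\beta'}\,d\mu=\frac{g'(\beta)}N\,\mathbf 1_{\beta=\beta'}.
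\end{equation}
In particular, $1$ and the $e_\beta$ are linearly independent, so $1+S$ is
invertible and $-x$ is not an eigenvalue. From \eqref{eq:biorth} we read off
\[
\frac1N\,\frac{1+S}{1-S}
=\Pi\sum_\zeta\frac{\zeta}{g'(\beta)}\,e_\beta\otimes e_\beta
\quad\text{on }1^\perp,\qquad
\frac1N\,\frac{1-S}{1+S}=\sum_\zeta\frac{ze_\beta\otimes ze_\beta}{\zeta g'(\beta)}.
\]
Now pair $\zeta=a_j$ with $\zeta=-1/\bar a_j$, and write $\alpha=\alpha_j$.
Equation \eqref{eq:partial} gives $g(1/\bar u)=-\bar u\,\overline{g(u)}$, so
$g'(1/\bar\alpha)=\bar\alpha^3\overline{g'(\alpha)}$. On the nodes,
\[
e_{1/\bar\alpha}=-\bar\alpha-\bar\alpha^2\,\overline{e_\alpha},\qquad
ze_{1/\bar\alpha}=-\bar\alpha\,\overline{ze_\alpha}.
\]
Thus the second kernel of each pair is minus the conjugate of the first, apart
from terms removed by $\Pi$. The two operators are therefore $2iK$ and
$2i\widetilde K$. The lemma follows from
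$(1+e^{i\vartheta})/(1-e^{i\vartheta})=i\cot(\vartheta/2)$. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}
We use the description of Ruijsenaars' self-duality by pairs of unitary
matrices with a prescribed commutator, as in Feh\'er and Klim\v c\'ik
\cite{FK}. Let $\mathcal R$ be the space of $N$-point sets $Z\subset\T$
disjoint from $-Z$. Let $\mathcal R_0$ consist of those for which $Z$ and $-Z$
interlace. The set $\pm\{z_k\}$ in the statement is uniform on $\mathcal R_0$.

Take independent Haar unitary matrices $A,B$ and a uniform unit vector $v$, and
put $c=2vv^*-I$. For $\phi\in C_c(\mathcal R^2)$ let
\[
\Lambda_\varepsilon(\phi)=
\E\bigl[\phi(\spec A,\spec B);\ \|cAB-BA\|_{\rm HS}<\varepsilon\bigr].
\]
Since $c$ is a unitary involution, this is unchanged when the arguments of
$\phi$ are exchanged. We compute it as $\varepsilon\to0$.

Conjugate so that $A=\diag(z_k)$, where $Z=\{z_k\}$ now has density
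proportional to $\Delta(Z)^2$. On the event in question, $cA$ has eigenvalues
$z_ke^{i\epsilon_k}$ with $\epsilon_k=O(\varepsilon)$. Also
$\sum_k\epsilon_k=0$, because $\det c=1$. Evaluating $\det(\lambda+cA)$ at
$\lambda=z_k$ gives
\begin{equation}\label{eq:weights}
|v_k|^2=\frac{\prod_l(z_k+z_le^{i\epsilon_l})}{2z_k\prod_{l\ne k}(z_k-z_l)}.
\end{equation}
At $\epsilon=0$ the right-hand sides are the real non-zero coefficients $p_k$
in
\[
\prod_l\frac{\lambda+z_l}{\lambda-z_l}=\sum_kp_k\frac{\lambda+z_k}{\lambda-z_k}.
\]
They are all positive exactly when the zeros and poles interlace. Hence only
$Z\in\mathcal R_0$ contributes.

The Jacobian matrix of \eqref{eq:weights} at $\epsilon=0$ is
$[ip_kz_l/(z_k+z_l)]$. By Cauchy's formula its determinant has modulus
$2^{-N}$. The right-hand sides of \eqref{eq:weights} sum to
$\frac12(1+e^{i\sum\epsilon_k})$, so the Jacobian of the map from
$\{\sum\epsilon_k=0\}$ to the simplex is also independent of $Z$. Since
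$(|v_k|^2)$ is uniform on the simplex, the density of $\epsilon$ at $0$ is
constant on $\mathcal R_0$.

Write $cA=G\diag(z_ke^{i\epsilon_k})G^{-1}$ with $G$ unitary. Then
$B=Ge^YD$, where $Y$ is small, skew-Hermitian and off-diagonal, and $D$ is a
uniform diagonal unitary matrix. The event becomes
\[
\sum_k\epsilon_k^2+\sum_{k\ne l}|z_k-z_l|^2|Y_{kl}|^2<\varepsilon^2(1+O(\varepsilon)).
\]
Its volume is asymptotic to a constant times
$\varepsilon^{N^2-1}\Delta(Z)^{-2}$, which cancels the density of $Z$.

At $\epsilon=0$ we have $(z_k+z_l)G_{kl}=2v_k(v^*AG)_l$. Thus $G$ equals
$[1/(z_k+z_l)]$ up to diagonal factors on each side. By Lagrange interpolation
the same is true of $C_W$, where $W=\{z_k^2\}$. So $G=D_1C_WD_2$ with $D_1,D_2$
diagonal. Unitarity gives $C_W|D_2|^2=|D_1|^{-2}C_W$. No entry of $C_W$
vanishes, so $D_1$ and $D_2$ may be taken unitary. Hence $\spec(GD)$ has the
law of $\spec B_W$, and
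\[
\lim_{\varepsilon\to0}\varepsilon^{1-N^2}\Lambda_\varepsilon(\phi)
=c_N\,\E\,\phi(Z,\spec B_W),\qquad c_N>0,
\]
with $Z$ uniform on $\mathcal R_0$. By Lemma~\ref{lem:spec},
$\spec B_W\in\mathcal R$ almost surely. The pair $(Z,\spec B_W)$ is therefore
exchangeable. \qed

\subsection{Proof of Lemma~\ref{lem:pf}}
Put $\rho_u(y)=(1-u/y)(1-\bar uy)$, which is positive on $\T$, and set
\[
\eta(y)=y^p\prod_i\rho_{u_i}(y)^{t_i/2},\qquad
\omega(\alpha)=(\alpha/\bar\alpha)^p\prod_i|\rho_{u_i}(\alpha)|^{t_i}.
\]
Near $\T$, the function $\eta$ is analytic and non-zero, and
$\omega(\alpha)=\eta(\alpha)\eta(1/\bar\alpha)$. By \eqref{eq:Q},
\[
F=\prod_j\omega(\alpha_j)\prod_k\eta(w_k)^{-1}.
\]
In this proof we ignore unimodular constants that do not depend on $F$, and fix
them at the end.

\subsubsection*{Reduction to a Pfaffian}
The function $V(\alpha)$ is $\prod_j\bar\alpha_j^{2n-1}$ times the Vandermonde
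determinant of $\alpha_1,1/\bar\alpha_1,\dots,\alpha_n,1/\bar\alpha_n$. Also
$\prod_k|H(w_k)|=\prod_j|\Omega(\alpha_j)|$. De Bruijn's formula \cite{dB} now
shows that $\Q_W[F]$ is $\pi^{-2n}\Delta(W)\prod_k\eta(w_k)^{-1}$ times the
Pfaffian, in the basis $1,y,\dots,y^{2n-1}$, of the form
\[
\langle P,Q\rangle=\int_\D
\bigl(P(\alpha)Q(1/\bar\alpha)-Q(\alpha)P(1/\bar\alpha)\bigr)
\frac{\bar\alpha^{2n-1}\omega(\alpha)}{|\alpha|^m|\Omega(\alpha)|^2}\,d^2\alpha.
\]
The polynomials $P_k(y)=\Omega(y)/(1-\bar w_ky)$ form a basis of those of
degree less than $M$. The change of basis has determinant of modulus
$\Delta(W)$. Write $w=e^{i\theta}$, $w'=e^{i\theta'}$ and
\[
I(\theta,\theta')=\int_\D\frac{w'\,\tau(\alpha)\,d^2\alpha}{(1-\bar w\alpha)(1-w'\bar\alpha)},
\qquad\tau(\alpha)=\omega(\alpha)\,\bar\alpha^{m-1}|\alpha|^{-m}.
\]
The condition on the $t_i$ makes $\tau$ integrable. Up to a common unimodular
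factor, $\langle P_k,P_l\rangle=I(\theta_k,\theta_l)-I(\theta_l,\theta_k)$.

\subsubsection*{The singularity of $I$}
If $\sigma$ is smooth on $\overline\D$, then
\[
\int_\D\frac{\sigma(\alpha)}{1-\bar w\alpha}\,d^2\alpha
=\int_\D\frac{\sigma(w\alpha)}{1-\alpha}\,d^2\alpha
\]
is smooth in $\theta$ and in any parameters of $\sigma$. So a term with only
one singular factor is smooth. By a partition of unity, $I$ is smooth for
$w\ne w'$, and its singularity comes from a small disc containing both points.
In that disc $\tau=\tau_1(\alpha)\tau_2(\bar\alpha)$, with analytic factors
\[
\tau_1(y)=\eta(y)y^{-m/2},\qquad\tau_2(y)=\eta(1/y)y^{m/2-1}.
\]
Each of the differences $\tau_1(\alpha)-\tau_1(w)$ and
$\tau_2(\bar\alpha)-\tau_2(\bar w')$ cancels one singular factor. Moreover
\[
\int_\D\frac{d^2\alpha}{(1-\bar w\alpha)(1-w'\bar\alpha)}
=-\pi\frac w{w'}\log\Bigl(1-\frac{w'}w\Bigr).
\]
Put $\chi(\theta)=\eta(e^{i\theta})e^{i(1-m/2)\theta}$. It follows that
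$I(\theta,\theta')+\pi\chi(\theta)\chi(\theta')\log(1-w'/w)$ is smooth near
$\theta=\theta'$. For $0<|y|<2\pi$ we have
$\arg(1-e^{iy})=\frac12(y-\pi\sgn y)$, and so
\[
I(\theta,\theta')-I(\theta',\theta)
=i\pi^2\chi(\theta)\chi(\theta')\bigl(\sgn(\theta'-\theta)+\kappa_F(\theta,\theta')\bigr)
\]
with $\kappa_F$ smooth on $[0,2\pi]^2$. This includes the corners where
$|\theta-\theta'|=2\pi$, because the square lies on one side of the jump there.

\subsubsection*{Conclusion}
If $m=1$, then $M=2n$, and removing the factors $\chi(\theta_k)$ gives
$\Q_W[F]=\Pf_W(\kappa_F)$. If $m=0$, the form must be restricted to the kernel
of the functional ``coefficient of $y^{2n}$''. The restricted Pfaffian equals
the Pfaffian bordered by this functional, whose value on $P_k$ is a unimodular
constant times $w_k$. After the factors $\chi(\theta_k)$ are removed, the
border is $1/\eta(w_k)$. We therefore set
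$\kappa_F(\theta,8)=1/\eta(e^{i\theta})-1$. In both cases we extend $\kappa_F$
antisymmetrically to the torus by a fixed bounded linear extension operator.

For $F=1$ we expand the integrand of $I$ in power series. When $m=1$ this gives
\[
I(\theta,\theta')=\pi e^{i(\theta+\theta')/2}
\sum_{r\ge0}\frac{e^{i(r+1/2)(\theta'-\theta)}}{r+1/2},
\]
so $\kappa_1=0$. When $m=0$ it gives $I=-\pi ww'\log(1-w'/w)$, so
$\kappa_1(\theta,\theta')=(\theta-\theta')/\pi$ on the square. This term is
removed by row and column operations with the border of ones. In both cases
$\Pf_W(\kappa_1)=\Pf[\sgn(l-k)]=1$. Since $\Q_W[1]>0$, the ignored unimodular
constant equals $1$.

Finally, let $F=|g(u)|^t$. The partition of unity can be taken on the scale
$1-|u|$. The argument then bounds $\|\kappa_F\|_{C^{12}}$ by $C(1-|u|)^{-C}$
for $|t|\le\frac12$. As $\kappa_F$ is holomorphic in $t$, the last assertion
follows from Schwarz's lemma. \qed

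\subsection{Proof of Lemma~\ref{lem:cont}}
Let $E=\bigcup_i[\theta_{2i-1},\theta_{2i}]\subset[0,8]$. We show that the
Pfaffian is weakly continuous in $\mathbf 1_E$. The same topology is used for
entrance laws of annihilating Brownian motions \cite{HOV,TZ}.

The matrix $[\sgn(l-k)]$ has Pfaffian $1$ and inverse
$[(-1)^{k+l}\sgn(l-k)]$. Expand
$\kappa=\sum_{p,p'}\hat\kappa_{pp'}\phi_p\otimes\phi_{p'}$, where
$\phi_p(\theta)=e^{2\pi ip\theta/10}$. The Pfaffian minor summation formula
gives
\begin{equation}\label{eq:minor}
\Pf_W(\kappa)=\sum_{P}\Pf[\hat\kappa_{pp'}]_{p,p'\in P}\,
\Pf[J(\phi_p,\phi_{p'})]_{p,p'\in P}.
\end{equation}
Here $P$ runs over the finite subsets of $\mathbb Z$ of even size, and
\[
J(\phi,\psi)=\sum_{k<l}(-1)^{k+l+1}
\bigl(\phi(\theta_k)\psi(\theta_l)-\psi(\theta_k)\phi(\theta_l)\bigr).
\]
Put $\phi_E(y)=\phi(y)-\int_0^y\mathbf 1_E\phi'$. On the $i$th interval of $E$
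this function is constant, equal to $\sum_{k<2i}(-1)^{k+1}\phi(\theta_k)$.
Therefore
\[
J(\phi,\psi)=\int_E(\phi_E\,\psi'-\psi_E\,\phi').
\]
On $[0,2\pi]$ we have $\mathbf 1_E=\frac12(1-(-1)^{\mathcal N})$ almost
everywhere, and on $(2\pi,8]$ the set $E$ depends only on the parity of $M$.
Integration by parts now gives
\[
|J_W(\phi,\psi)|\ll\|\phi\|_{C^2}\|\psi\|_{C^2},\qquad
|(J_W-J_{W'})(\phi,\psi)|\ll(\delta(W)+\delta(W'))\|\phi\|_{C^2}\|\psi\|_{C^2}.
\]
Give antisymmetric arrays the norm
$\|J\|=\sup|J_{pp'}|(1+|p|)^{-2}(1+|p'|)^{-2}$. We have
$|\hat\kappa_{pp'}|\ll A(1+|p|)^{-6}(1+|p'|)^{-6}$. By Hadamard's inequality,
the terms of \eqref{eq:minor} with $|P|=r$ contribute at most
$(CA\|J\|r)^{r/2}/r!$ in absolute value. This justifies \eqref{eq:minor} by
truncation. It also shows that the right-hand side is an entire function of
$J$, bounded on bounded sets. By Cauchy's estimate it is Lipschitz on bounded
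sets, which proves the lemma. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}
By Lemmas~\ref{lem:pf} and~\ref{lem:cont}, the moments
$\Q_W[|g(u)|^{\pm1/2}]$ are bounded uniformly in $W$ and locally uniformly in
$u$. Since $|g|^{1/2}$ is subharmonic, the laws of $g$ are tight, and their
limit points almost surely do not vanish at any given $u$. These laws are
invariant under $g\mapsto-g$. The averages of the functions $F$ of
Lemma~\ref{lem:pf} with imaginary $t_i$ therefore determine each limit point.

By Lemma~\ref{lem:cont}, it suffices to prove (i) after averaging over one
random choice of nodes for which $\delta(W)\to0$ in probability. We choose the
circular orthogonal ensemble of size $M$, whose density is proportional to
$\Delta(W)$.

\subsubsection*{The orthogonal ensemble is balanced}
Let $\sigma=-1$ on $(0,y]$ and $\sigma=1$ on $(y,2\pi]$. Then
\[
\sgn(\theta'-\theta)\sigma(\theta)\sigma(\theta')
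=\sgn(\theta'-\theta)+\sigma(\theta)-\sigma(\theta').
\]
Write $\Delta(W)$ as a determinant in the functions $e^{ip\theta}$,
$p=-\frac{M-1}2,\dots,\frac{M-1}2$, and apply de Bruijn's formula to
$\E\prod_k\sigma(\theta_k)$. For even $M$, the identity above changes the
matrix by rank two. For odd $M$, the change is absorbed by the border, which
becomes $\int\sigma e^{ip\theta}d\theta$. In both cases the result is
\[
\E(-1)^{\mathcal N(y)}=1-\frac1\pi\int_0^y\frac{\sin(M\theta/2)}{\sin(\theta/2)}\,d\theta,
\]
which tends to $0$ for $0<y<2\pi$. By rotation invariance,
$\int_0^y(-1)^{\mathcal N}\to0$ in $L^2$ for each $y$. This integral is
$1$-Lipschitz in $y$, so $\delta(W)\to0$ in probability.

\subsubsection*{The nodes given the zeros}
The joint density of $(W,\alpha)$ is proportional to
\[
|H(0)|^{-m}\,V(\alpha)\,\Delta(W)^2\prod_j|\Omega(\alpha_j)|^{-2}.
\]
Under the density proportional to $\Delta(W)^2$, the Cauchy identity and the
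orthonormality of Schur functions give
\[
\E\Bigl[\upsilon^{2p}\prod_i\Omega(u_i)^{-1}\prod_j\overline{\Omega(u_j')}^{\,-1}\Bigr]
=\mathbf 1_{p=0}\prod_{i,j}(1-u_i\bar u_j')^{-1},
\]
provided that there are fewer than $M$ points $u_i\in\D$ and fewer than $M$
points $u_j'\in\D$. Taking both families equal to $\alpha$ shows that $\alpha$
has density proportional to $|H(0)|^{-m}\Delta(\alpha)^2$. Adjoining fewer than
$M-n$ further points to each family gives
\[
\E\Bigl[\upsilon^{2p}\prod_i\frac{H^*}{\Omega}(u_i)
\prod_j\overline{\frac{H^*}{\Omega}(u_j')}\Bigm|\alpha\Bigr]
=\mathbf 1_{p=0}\prod_{i,j}(1-u_i\bar u_j')^{-1}.
\]
These are the moments of $e^{\varphi/\sqrt2}$ together with an independent
uniform phase. The Taylor coefficients of $\log(H^*/\Omega)$ are polynomials in
those of $H^*/\Omega$. By the method of moments, they converge to those of
$\varphi/\sqrt2$. The convergence is joint with $\upsilon$, and holds
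conditionally on $\alpha$, uniformly in $\alpha$.

\subsubsection*{The zeros}
First let $m=0$. Then $\alpha$ is the spectrum of a truncated Haar unitary
matrix \cite{ZS}. The limit of $H/H^*$ is due to Krishnapur \cite{Kri}, but we
need it jointly with that of $H^*$. The Schur functions $s_\lambda(\alpha)$ are
orthogonal, with squared norms
\[
\prod_j\frac{n+1-j}{n+1-j+\lambda_j}\longrightarrow1.
\]
As in Diaconis and Shahshahani \cite{DS}, the Taylor coefficients of $\log H^*$
therefore converge to those of $\varphi/\sqrt2$.

The coefficients of $H$ are uniformly distributed on the set of monic
polynomials with all zeros in $\D$. Write $H=H_n$ by the Szeg\H o recursion
$H_{j+1}=uH_j-\bar\gamma_jH_j^*$. The $j$th step has Jacobian
$(1-|\gamma_j|^2)^j$. Hence the $\gamma_j\in\D$ are independent, with densities
proportional to these factors (compare \cite{KK}). The ratios $b_j=H_j/H_j^*$
are bounded by $1$ in $\D$ and satisfy
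\[
b_{j+1}=\frac{ub_j-\bar\gamma_j}{1-\gamma_jub_j},\qquad
H_{j+1}^*=H_j^*(1-\gamma_jub_j).
\]
Fix $r$. The variables $\sqrt n\,\gamma_{n-1},\dots,\sqrt n\,\gamma_{n-r}$
converge to independent standard complex Gaussians, and are independent of
$H_{n-r}$. The first $r$ Taylor coefficients of $b_n$ are
$-\bar\gamma_{n-1},\dots,-\bar\gamma_{n-r}$, up to terms of higher degree in
these variables. Also $H_n^*/H_{n-r}^*\to1$ in probability. Thus the
coefficients of $\sqrt n\,b_n$ converge to those of $b$, independently of
$H^*$. For $m=1$ the law is further weighted by
$(\sqrt n\,|\gamma_{n-1}|)^{-1}$. This weight is uniformly integrable and
converges to $|b(0)|^{-1}$, whose mean is $\sqrt\pi$.

Part (i) now follows from tightness, the rotation invariance of $b$, and the
factorisation
\[
g=\upsilon\cdot\frac{b_n}{|b_n(0)|}\cdot H^*\cdot\frac{H^*}{\Omega}.
\]

\subsubsection*{The tail bound}
Write $\E_m$ for expectation under the limit law in (i), and $X=X(u)$. In the
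limit,
\[
X=\Rea\varphi(u)+\log\bigl|\sqrt{1-|u|^2}\,b(u)\bigr|-\log|b(0)|.
\]
The first term is Gaussian with variance $\nu$ and is independent of the
others. The modulus of a standard complex Gaussian has finite moments of every
order greater than $-2$. H\"older's inequality therefore gives
$\E_m\cosh(tX)\ll e^{t^2\nu/2}$ for $0\le t\le\frac9{10}$.

For complex $t$ with $|t|\le e^{-C\nu}$, Lemma~\ref{lem:pf} bounds the norm of
the kernel for $|g(u)|^t$ by an absolute constant. Apply
Lemma~\ref{lem:cont} and let $\delta(W')\to0$. On this disc we obtain
$|\Q_W[e^{tX}]-\E_me^{tX}|\ll N^{-1/3}$. By Cauchy's estimate,
\[
|\Q_W[X^r]-\E_mX^r|\ll r!\,e^{C\nu r}N^{-1/3}\qquad(r\ge0).
\]
Let $P(y)=\sum_{r\le\sqrt{\log N}}y^{2r}/(2r)!$. Since
$\nu\sqrt{\log N}=o(\log N)$, for $0\le t\le\frac9{10}$ we have
\[
\Q_W[P(tX)]\le\E_m\cosh(tX)+O(1)\ll e^{t^2\nu/2}.
\]
Finally, $P(y)$ increases with $|y|$, and $P(y)\gg e^y$ for $0\le y\le2L$. Part
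(ii) follows from Markov's inequality, being trivial for $y<0$. \qed

\subsection{Proof of Proposition~\ref{prop:bdry}}
The mean of $\Xi$ diverges logarithmically, both near $w=w'$ and near
$|\alpha|=1$. We first compute this mean exactly. We then remove the divergence
by restricting the values of $X$, following the truncation method for
subcritical chaos in \cite{Ber}.

\subsubsection*{Deleting one zero and two nodes}
Let $\alpha$ now denote a single zero, and let hats refer to the other $n-1$
zeros. We have
\[
V=(1-|\alpha|^2)\,|\hat H(\alpha)\hat H^*(\alpha)|^2\,\hat V,\qquad
|g'(\alpha)|=\frac{(1-|\alpha|^2)\,|\hat H(\alpha)\hat H^*(\alpha)|}{|H(0)|\,|\Omega(\alpha)|}.
\]
Substitute these into \eqref{eq:Q}. For $\Psi(w,w',\alpha,g)\ge0$ depending on
$g$ only through $|g|$, we obtain
\begin{equation}\label{eq:delete}
\Q_W\Bigl[\int\Psi\,d\Xi\Bigr]
=\int\Q_{W\setminus\{w,w'\}}\bigl[\Psi(w,w',\alpha,Y\hat g)\bigr]\,d\lambda.
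\end{equation}
Here $\hat g$ is the function \eqref{eq:Q} for the $N-2$ remaining nodes, and
\[
Y(u)=\frac{(u-\alpha)(1-\bar\alpha u)}{|\alpha|(1-\bar wu)(1-\bar w'u)},\qquad
d\lambda=\frac1{\pi^2N^2}\sum_{k\ne l}\frac{\delta_{(w_k,w_l)}}{|w_k-w_l|}\,
\frac{d^2\alpha}{1-|\alpha|^2}.
\]
Put
\[
T_j=\frac1{|g'(\alpha_j)|}\int\frac{d\mu(w)}{|w-\alpha_j|^2}.
\]
Since $g(\alpha_j)=g(1/\bar\alpha_j)=0$, we have
\begin{equation}\label{eq:vanish}
\sum_k\frac{R_kz_k}{(w_k-\alpha_j)(w_k-1/\bar\alpha_j)}=0.
\end{equation}
So each of the numbers $R_k/|w_k-\alpha_j|^2$ is at most the sum of the others.
The diagonal terms in $T_j^2$ are thus bounded by the off-diagonal ones, and
\begin{equation}\label{eq:T}
T_j^2\le2\,\Xi\{\alpha=\alpha_j\}.
\end{equation}

\subsubsection*{Zeros extremely close to the circle}
Subtract \eqref{eq:vanish} from the derivative of \eqref{eq:partial}. This
gives
\[
|g'(\alpha_j)|\le(1-|\alpha_j|^2)\sum_k\frac{R_k}{|w_k-\alpha_j|^3},
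\qquad\text{so}\qquad
NT_j\ge\frac{\operatorname{dist}(\alpha_j,W)}{1-|\alpha_j|^2}.
\]
By \eqref{eq:T}, \eqref{eq:delete} and regularity, the expected number of zeros
with $1-|\alpha_j|<N^{-4}$ is
\begin{equation}\label{eq:veryclose}
\ll N^2(\log N)^2\sum_k\int_{1-|\alpha|<N^{-4}}\frac{1-|\alpha|^2}{|w_k-\alpha|^2}\,d^2\alpha
\ll\frac{(\log N)^2}N.
\end{equation}
Let $\Xi_0$ and $\lambda_0$ be the restrictions of $\Xi$ and $\lambda$ to
$1-|\alpha|\ge N^{-4}$.

\subsubsection*{A good event}
For each integer $\nu\ge1$, let $\mathcal A_\nu$ consist of
$\lceil e^\nu\rceil$ equally spaced points on the circle $1-|u|^2=e^{-\nu}$.
For a large fixed $\nu_0$, define
\[
\mathcal G=\bigl\{|X(u)|\le\tfrac74\nu\ \text{ for all }u\in\mathcal A_\nu
\text{ and }\nu_0\le\nu\le L\bigr\}.
\]
Apply Proposition~\ref{prop:gauss}(ii) with $t=\frac9{10}$, for which
$1-\frac74t+\frac12t^2=-0.17$. For $\PP_W$, use also \eqref{eq:hole} and the
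bound $\sum_{u\in\mathcal A_\nu}|1-\bar w_ku|^{-9/10}\ll e^\nu$. A union bound
gives
\begin{equation}\label{eq:good}
\Q_W(\mathcal G^c)+\PP_W(\mathcal G^c)\ll e^{-\nu_0/6}.
\end{equation}

Assign to $(w,w',\alpha)$ the depth $\nu=\min(\lfloor\log(1/h)\rfloor,L)$, and
suppose that $\nu\ge\nu_0$. Call the triple \emph{separated} if $|w-\alpha|$
and $|w'-\alpha|$ are both at least $e^{-\nu/100}$. For a separated triple
there are two cases.

If $|w-w'|\le e^{-\nu}$, choose $u\in\mathcal A_\nu$ nearest to $w$. Then
$\log|Y(u)|\ge(2-\frac1{50})\nu-O(1)$. Otherwise $1-|\alpha|\le e^{-\nu}$, and
we choose $u\in\mathcal A_\nu$ nearest to $\alpha$. Then
$\log|Y(u)|\le-(2-\frac1{50})\nu+O(1)$. In either case, $Y\hat g\in\mathcal G$
forces $|\hat X(u)|\ge\nu/5$, where $\hat X$ is formed from $\hat g$. By
Proposition~\ref{prop:gauss}(ii) with $t=\frac15$, this has probability
$O(e^{-\nu/50})$.

For $\nu<L$, the second condition in Definition~\ref{def:reg} shows that the
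triples of depth $\nu$ have $\lambda_0$-mass $O(\nu^2)$. Those that are not
separated have mass $O(\nu^2e^{-\nu/100})$. For $\nu=L$, the third condition
gives the same bounds with $(\log N)^3$ in place of $\nu^2$. Since
$(\log N)^3e^{-L/100}\to0$, equation \eqref{eq:delete} yields, for every fixed
integer $\nu_1\ge\nu_0$,
\begin{equation}\label{eq:trunc}
\Q_W\bigl[\mathbf 1_{\mathcal G}\,\Xi_0\{h\le e^{-\nu_1}\}\bigr]
\ll\sum_{\nu\ge\nu_1}\nu^2e^{-\nu/100}+o(1).
\end{equation}
Together with \eqref{eq:veryclose} and \eqref{eq:good}, this proves the
assertion about $\Xi$.

\subsubsection*{Uniform integrability}
Let $\Sigma=\sum|g'(\alpha_j)|^{-2}$, summed over the zeros with
$1-|\alpha_j|\ge N^{-4}$. The function $b$ has zeros almost surely. By
Proposition~\ref{prop:gauss}(i), \eqref{eq:hole} and Hurwitz's theorem,
$1/\Sigma$ is therefore bounded in probability as $N\to\infty$, under both
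$\Q_W$ and $\PP_W$. Since $T_j\ge\mu(\T)/(4|g'(\alpha_j)|)$, \eqref{eq:T} gives
\[
\mu(\T)^2\,\Sigma\le32\,\Xi_0(\T^2\times\D).
\]
By \eqref{eq:trunc} and \eqref{eq:delete}, the right-hand side has
$\Q_W$-expectation $O_{\nu_0}(1)$ on $\mathcal G$. Consequently
\[
\Q_W[\mu(\T);\,\mu(\T)>A]\le\PP_W(\mathcal G^c)+\PP_W(\Sigma<\varepsilon)
+O_{\nu_0}\Bigl(\frac1{A\varepsilon}\Bigr).
\]
Choose $\nu_0$ large, then $\varepsilon$ small, and then $A$ large. \qed

\subsection{Proof of Proposition~\ref{prop:chaos}}
Since $\Q_W[\mu(\T)]=1$, the pairs $(g,\mu)$ are tight. Let $(g_\infty,\mu_*)$
be a subsequential limit, and let $\mathcal F$ be the $\sigma$-field generated
by $|g_\infty|$. We show that $\mu_*$ has conditional mean $\mu_\infty$ and
conditional variance zero.

First, $\mu_\infty$ is $\mathcal F$-measurable. Indeed, the variables
$\sqrt{1-\rho^2}\,b(\rho w)$ are standard complex Gaussians, and they become
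independent at distinct points $w$ as $\rho\to1$. Each Fourier coefficient of
their log-modulus thus converges in $L^2$ to a constant. Hence
$\log|g_\infty|$ determines $\Rea\varphi-\log|b(0)|$, and so it determines
$\mu_\infty$.

\subsubsection*{The first moment}
Let $\Psi(w,g)$ be bounded and continuous, depending on $g$ only through $|g|$.
By \eqref{eq:hole}, Proposition~\ref{prop:gauss}(i) and \eqref{eq:G1},
\[
\Q_W\Bigl[\int\Psi\,d\mu\Bigr]\longrightarrow
\int\E\Bigl[\frac1{\sqrt\pi\,|b(0)|}\,
\Psi\Bigl(w,\frac{g_\infty(u)}{1-\bar wu}\Bigr)\Bigr]dw
=\E\int\Psi\,d\mu_\infty.
\]
By uniform integrability, the limit also equals $\E\int\Psi\,d\mu_*$.
Therefore
\begin{equation}\label{eq:mean}
\E[\mu_*\mid\mathcal F]=\mu_\infty.
\end{equation}

\subsubsection*{The second moment off the diagonal}
Define $\Xi_*$ and $\Xi_\infty$ in the same way as $\Xi$, using $g_\infty$ and
the off-diagonal parts of $\mu_*\otimes\mu_*$ and
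$\mu_\infty\otimes\mu_\infty$. Let $\Psi$ be as in \eqref{eq:delete}, and
suppose that it is bounded, continuous, and zero for small $h$. Then
$\int\Psi\,d\Xi$ is continuous in $(g,\mu)$ wherever $g$ has only simple zeros.
Fatou's lemma, \eqref{eq:delete} and Proposition~\ref{prop:gauss}(i) give
\begin{equation}\label{eq:fatou}
\E\int\Psi\,d\Xi_*\le\frac1{\pi^2}\iiint\E\,\Psi(w,w',\alpha,Yg_\infty)\,
\frac{dw\,dw'}{|w-w'|}\,\frac{d^2\alpha}{1-|\alpha|^2}.
\end{equation}
We claim that the right-hand side equals $\E\int\Psi\,d\Xi_\infty$. At a zero
$\alpha$ of $b$,
\[
\frac{\mu_\infty\otimes\mu_\infty}{|g_\infty'(\alpha)|^2}
=\frac{|e^{-2\varphi(\alpha)}|}{\pi\,|b'(\alpha)|^2}\;\mathcal M\otimes\mathcal M.
\]
By the Kac--Rice formula, summing over the zeros with weight
$|b'(\alpha)|^{-2}$ amounts to integrating against
$\pi^{-1}(1-|\alpha|^2)\,d^2\alpha$ and multiplying $b$ by
$(u-\alpha)/(1-\bar\alpha u)$. Next apply \eqref{eq:G2}, and absorb
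$|e^{-2\varphi(\alpha)}|$ by a Gaussian shift. This multiplies $e^\varphi$ by
$(1-\bar\alpha u)^2/((1-\bar wu)(1-\bar w'u))$, and produces the factor
\[
\frac{|w-\alpha|^2|w'-\alpha|^2}{|w-w'|\,(1-|\alpha|^2)^2}.
\]
The two substitutions replace $g_\infty$ by $Yg_\infty$, and the factors
combine to those in \eqref{eq:fatou}. This proves the claim.

The resulting inequality between measures extends to all measurable
$\Psi\ge0$. Since $g_\infty$ has zeros almost surely, we may divide by the
$\mathcal F$-measurable weights in $\Xi_*$ and $\Xi_\infty$. We conclude that
\begin{equation}\label{eq:second}
\E[\mu_*\otimes\mu_*\mid\mathcal F]\le\mu_\infty\otimes\mu_\infty
\qquad\text{on }\{w\ne w'\}.
\end{equation}

\subsubsection*{The diagonal}
By \eqref{eq:partial}, the Taylor coefficients of $g$ and their conjugates are,
up to sign, the sums $\sum_kR_k\bar z_kw_k^r$ with $r\in\mathbb Z$. These are
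tight. Hence $N^{-1}\sum_kR_k\bar z_k\phi(w_k)\to0$ in probability for every
continuous $\phi$. For $\phi\ge0$, expanding the squared modulus of this sum
gives
\[
\mu(\phi)^2\le\frac2{N^2}\sum_{k\ne l}R_kR_l\,\phi(w_k)\phi(w_l)+o(1),
\]
where the error tends to zero in probability. Take a partition of unity
$(\phi_i)$ whose supports have diameter at most $\eta$ and overlap at most in
pairs. Then
\[
\sum_i\mu(\phi_i)^2\le32\,\Sigma^{-1}\,\Xi\{h\le\eta\}+o(1).
\]
By Proposition~\ref{prop:bdry}, $\mu_*$ has no atoms.

Now \eqref{eq:second} gives
$\E[\mu_*(\phi)^2\mid\mathcal F]\le\mu_\infty(\phi)^2$ for continuous
$\phi\ge0$. In view of \eqref{eq:mean}, the conditional variance vanishes, and
$\mu_*=\mu_\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:bdry} and~\ref{prop:chaos}, the law of $(g,\mu)$
under $\PP_W$ converges to that of $(g_\infty,\mu_\infty)$ weighted by
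$\mu_\infty(\T)$. Uniform integrability also transfers the estimate for $\Xi$
from $\Q_W$ to $\PP_W$.

For $\frac12<\rho<1$, define $K_\rho$ and $\widetilde K_\rho$ by retaining only
the terms with $|\alpha_j|<\rho$ in Lemma~\ref{lem:spec}. Their non-zero
eigenvalues are those of finite matrices. The entries of these matrices are
built from the $a_j$, the $g'(\alpha_j)$, and integrals of continuous functions
against $\mu$; the function $z$ enters only through $z^2=w$ and $|z|=1$. Almost
surely, $g_\infty$ has simple zeros, none of them on $|u|=\rho$, and
$\mu_\infty(\T)>0$. So, for each $r$, the $r$ largest positive eigenvalues of
$K_\rho$ and of $\widetilde K_\rho$, padded with zeros if necessary, converge
jointly in law. The limit does not depend on the sequence of node sets.

The signs of the $a_j$ are independent, so cross terms vanish when we average
over them. By \eqref{eq:T}, this average satisfies
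\[
\E\bigl[\|K-K_\rho\|_{\rm HS}^2+\|\widetilde K-\widetilde K_\rho\|_{\rm HS}^2
\bigm|g,\mu\bigr]
\le3\sum_{|\alpha_j|\ge\rho}T_j^2\le6\,\Xi\{h\le1-\rho\}.
\]
The right-hand side tends to zero in probability as $N\to\infty$ and then
$\rho\to1$. Let $\lambda_i$ and $\tilde\lambda_i$ be the $i$th largest positive
eigenvalues of $K$ and $\widetilde K$, again padded with zeros. By Weyl's
inequality, $(\lambda_i,\tilde\lambda_i)_{i\le r}$ converges in law to a limit
which is the same for every sequence of regular node sets. As the sequence is
arbitrary, the convergence is uniform over regular node sets.

To identify the limit, let $W$ consist of $N$ independent uniform points. This
set is regular with probability tending to one. For the first condition, write
the gaps as normalised exponential variables and apply Kolmogorov's inequality
to their alternating sums. The second is the usual bound for the empirical
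distribution function. For the third, all gaps exceed $N^{-3}$ with probability
$1-O(1/N)$, and on that event the normalised sum has expectation $O(\log N)$.

We may therefore compute the limit from Lemma~\ref{lem:dual}. For random $W$,
the sets $\spec B_W$ and $-\spec B_W$ interlace, and their union consists of
the square roots of $N$ independent uniform points. Seen from $x$ and
multiplied by $N/2\pi$, their arguments converge to the points
$0<y_1<y_2<\cdots$ of a Poisson process of rate $2$. The even indices belong to
$\spec B_W$. By Lemma~\ref{lem:spec}, the common limit is
\[
(\lambda_i,\tilde\lambda_i)_{i\le r}\longrightarrow
\Bigl(\frac1{2\pi y_{2i}},\frac1{2\pi y_{2i-1}}\Bigr)_{i\le r}.
\]

These limits are positive and finite, so we can invert the cotangent in
Lemma~\ref{lem:spec}. For any regular sequence, the rescaled points of
$\spec B_W$ and of $-\spec B_W$ following $x$ thus converge jointly to
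$(y_{2i})$ and $(y_{2i-1})$. Put $y_0=0$. The normalised gaps of $B_W^2$
converge to the variables $2(y_i-y_{i-1})$, which are independent with density
$e^{-s}$. Those of $B_W$ converge to the variables $y_{2i}-y_{2i-2}$, which are
independent with density $4se^{-2s}$. \qed

\subsection{Proof of Theorem~\ref{thm:map}}
For equally spaced nodes, the three quantities in Definition~\ref{def:reg} are
$O(1/N)$, $O(1/N)$ and $O(\log N)$. The first assertion therefore follows from
Theorem~\ref{thm:main}.

For (i), let $\phi$ be bounded and continuous with
$\int_0^\infty\phi(s)\,4se^{-2s}ds=0$. The average over all $N$ gaps is an
average of cyclic blocks of length $r$, so
\[
\E\Bigl|\frac1N\sum_{i=1}^N\phi(s_i)\Bigr|\le\E\Bigl|\frac1r\sum_{i=1}^r\phi(s_i)\Bigr|.
\]
As $N\to\infty$, the right-hand side tends to a quantity that is
$O(r^{-1/2})$. Now let $r\to\infty$.

For (ii), the law of $U$ is invariant under multiplication by a unimodular
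scalar. The rescaled eigenphases, extended periodically, therefore form a
stationary process of intensity $1$. Its Palm version has the stationary gap
sequence $(s_i)$. Both $s_1$ and its limit have mean $1$, so $s_1$ is uniformly
integrable. The Palm inversion formula then gives convergence to the stationary
renewal process.

It remains to bound moments, for which we use the spectral averaging argument
of Combes, Germinet and Klein \cite{CGK}. Let $I$ be an arc, and let $\sigma_k$
be the spectral measure of $U$ at the $k$th basis vector. The number of
eigenvalues in $I$ is $n_I=\sum_k\sigma_k(I)$. For $j\ge1$, the entry
$(U^j)_{kk}$ is a polynomial in $e^{i\Phi_k}$ without constant term. The
average of $\sigma_k$ over $\Phi_k$ is therefore uniform. Resampling $\Phi_k$
is a rank-one perturbation, so it gives a count which is at least $n_I-1$, has
the law of $n_I$, and is independent of $\Phi_k$. By induction on $r$,
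\[
\E\bigl[n_I(n_I-1)\cdots(n_I-r+1)\bigr]\le\Bigl(\frac{N|I|}{2\pi}\Bigr)^r.
\]
Thus all correlation measures converge. The limiting pair correlation is the
renewal density
\[
\sum_{j\ge1}\frac{2(2|s|)^{2j-1}}{(2j-1)!}\,e^{-2|s|}=1-e^{-4|s|},
\]
which completes the proof. \qed

\end{document}
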